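\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ten}{\mathbb{T}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\def\la{\lambda}

\title[Row and column removal by Gaussian elimination]{Row and column removal for $p$-Kostka numbers\\ by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
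We give an elementary proof of the generalised row and column removal formulae of Bowman and Giannelli. Each $p$-Kostka number is the rank of a polynomial built from principal minors, and a row cut makes this polynomial factorise after one step of block Gaussian elimination.
\end{abstract}

\maketitle

\section{Introduction}

We study permutation modules for the symmetric group $\mathfrak S_n$ over an arbitrary field $\Bbbk$ of characteristic $p\geq 0$. A partition $\la$ of $n$ labels the module $M(\la)={\rm ind}_{\mathfrak S_\la}^{\mathfrak S_n}(\Bbbk)$ and a distinguished indecomposable summand of it, the Young module $Y(\la)$. The direct sum multiplicities
\[
K_{\la\mu}=[M(\la):Y(\mu)]
\]
are the {\sf $p$-Kostka numbers}. For $p>0$, finding them is equivalent to finding the decomposition numbers of the general linear groups, and so one looks for formulae that reduce them to smaller cases; see \cite{FHK,Gill,GLOW,JamesYoung}.

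Cutting the Young diagram of $\la$ below row $r$ leaves the two partitions
\[
\la^T=(\la_1,\dots,\la_r),\qquad \la^B=(\la_{r+1},\la_{r+2},\dots).
\]
Cutting it to the right of column $c$ leaves the partitions $\la^L$ and $\la^R$ with parts
\[
\la^L_i=\min(\la_i,c),\qquad \la^R_i=\max(\la_i-c,0).
\]
A pair $(\la,\mu)$ of partitions of $n$ has a {\sf horizontal cut} after row $r$ if $|\la^T|=|\mu^T|$, and a {\sf vertical cut} after column $c$ if $|\la^L|=|\mu^L|$. We set $K_{\varnothing\varnothing}=1$. Our purpose is to give a new proof of the main theorem of \cite{BG}.

\begin{thm}[Bowman--Giannelli]\label{thm:main}
Let $\la$ and $\mu$ be partitions of $n$.
\begin{enumerate}
\item[(a)] If $(\la,\mu)$ has a horizontal cut, then $K_{\la\mu}=K_{\la^T\mu^T}\,K_{\la^B\mu^B}$.
\item[(b)] If $(\la,\mu)$ has a vertical cut, then $K_{\la\mu}=K_{\la^L\mu^L}\,K_{\la^R\mu^R}$.
\end{enumerate}
\end{thm}

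Formulae of this shape go back to James \cite{James} and Donkin \cite{Donkin1} for decomposition numbers. The cases $r=1$ and $c=1$ of Theorem~\ref{thm:main} are due to Fang, Henke and Koenig \cite{FHK}. The proof in \cite{BG} uses cellular bases to build isomorphisms between quasi-hereditary subquotients of Schur algebras. It also yields results on extension groups, which we do not consider.

The shortest other argument known to us passes to $\GL_d$. One identifies $K_{\la\mu}$ with the dimension of the $\la$-weight space of the simple module $L(\mu)$, and applies Smith's theorem on Levi subgroups (\cite{Smith}, \cite[II.2.11]{Jantzen}). The first step rests on the Schur functor and the injective polynomial modules, and the second on highest weight theory. The proof below needs none of this. It starts from the definition of $Y(\mu)$, and the only results on modules that it quotes are the Krull--Schmidt theorem and Fitting's lemma.

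The idea is to replace $K_{\la\mu}$ by a polynomial $F_{\la\mu}(x,y)$ in the entries of two square matrices, whose matrix of coefficients has rank $K_{\la\mu}$. Given a horizontal cut, we show that
\[
F_{\la\mu}(x,y)=F_{\la^T\mu^T}(x_1,y_1)\,F_{\la^B\mu^B}(\bar x,\bar y),
\]
where $x_1,y_1$ are the top left $r\times r$ blocks and $\bar x,\bar y$ are their Schur complements. Taking ranks gives part (a), and part (b) follows quickly.

Several ingredients are borrowed. Computing a multiplicity as the rank of a composition pairing is a standard device; see \cite[Section 3]{JMW}. Our coefficient matrix is a Gram matrix for the classical contravariant form on a Weyl module \cite[Chapter 5]{Green}, and block elimination is the matrix form of the triangular decomposition behind Smith's theorem. We deduce (b) from (a) as in \cite{FL,BG}. What we add is the observation that the displayed identity, applied directly to permutation modules, makes the intervening theory unnecessary.

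Section~\ref{sec:tensor} recalls the definitions, and Section~\ref{sec:rank} expresses $K_{\la\mu}$ as a rank. Theorem~\ref{thm:main} is proved in Section~\ref{sec:cuts}, and restated for general linear groups in Section~\ref{sec:GL}.

\section{Tensor space and Young modules}\label{sec:tensor}

The material in this section is classical \cite{Green,JamesBook,JamesYoung}; we include the short proofs. Let $\la$ and $\mu$ be partitions of $n$, and let $d$ be any integer such that both have at most $d$ non-zero parts. We write $\mu'$ for the conjugate of $\mu$, and $\trianglerighteq$ for the dominance order.

\subsection{Permutation modules}
Let $v_1,\dots,v_d$ be the standard basis of $\Bbbk^d$. The space $\Ten=(\Bbbk^d)^{\otimes n}$ has a basis of {\sf elementary tensors} $v_\bi=v_{i_1}\otimes\dots\otimes v_{i_n}$, on which $\mathfrak S_n$ acts from the right by permuting the places. The tensor $v_\bi$ has {\sf weight} $\nu=(\nu_1,\dots,\nu_d)$ if each $v_k$ occurs in it $\nu_k$ times. The tensors of weight $\nu$ span the permutation module $M(\nu)$, and we let $1_\nu$ be the projection of $\Ten$ onto this summand.

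Let $\Mat(\mu,\la)$ be the set of $d\times d$ matrices of non-negative integers with row sums $\mu$ and column sums $\la$. If $v_\bi$ and $v_\bj$ have weights $\mu$ and $\la$, let $a(\bi,\bj)\in\Mat(\mu,\la)$ be the matrix whose $(k,l)$ entry counts the places $s$ with $(i_s,j_s)=(k,l)$. These matrices classify the $\mathfrak S_n$-orbits on such pairs $(\bi,\bj)$. A linear map between permutation modules is a homomorphism precisely when its matrix is constant on orbits. So the maps
\[
\xi_a\colon v_\bj\longmapsto\sum_{\bi\,:\,a(\bi,\bj)=a}v_\bi,\qquad a\in\Mat(\mu,\la),
\]
form a basis of $\Hom_{\mathfrak S_n}(M(\la),M(\mu))$.

Let $z$ be a $d\times d$ matrix over a commutative $\Bbbk$-algebra, and put $z^a=\prod_{k,l}z_{kl}^{a_{kl}}$. The $(\bi,\bj)$ entry of $z^{\otimes n}$ is $\prod_s z_{i_sj_s}=z^{a(\bi,\bj)}$. Thus, after extending scalars,
\begin{equation}\label{eq:block}
1_\mu\, z^{\otimes n}\,1_\la=\sum_{a\in\Mat(\mu,\la)}z^a\,\xi_a .
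\end{equation}

\subsection{Young modules}
Label the $n$ places by the nodes of the Young diagram of $\mu$. Let $w\in M(\mu)$ be the elementary tensor having $v_k$ at every node of row $k$. Put
\[
\kappa=\sum_\sigma\sgn(\sigma)\sigma,\qquad e=w\kappa,
\]
where $\sigma$ runs over the permutations preserving each column. The coefficient of $w$ in $e$ is $1$, and $e$ generates the Specht module $S^\mu$.

An elementary tensor with a repeated factor in some column is killed by $\kappa$. In a tensor of weight $\mu$ without such a repeat, $v_1$ occurs once in every column, hence $v_2$ occurs once in every column of length at least two, and so on. Such a tensor is therefore one of the $w\sigma$, and $\kappa$ sends it to $\pm e$. Hence $M(\mu)\kappa=\Bbbk e$.

\begin{defn}
Decompose $M(\mu)$ into indecomposable summands. Since $M(\mu)\kappa=\Bbbk e$, exactly one summand is not killed by $\kappa$, and it contains $e$. This is the {\sf Young module} $Y(\mu)$. For the same reason, each endomorphism $\theta$ of the module $M(\mu)$ satisfies $\theta(e)=\chi(\theta)e$ for some scalar $\chi(\theta)\in\Bbbk$.
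\end{defn}

It is immediate that $K_{\mu\mu}=1$. If $K_{\la\mu}\neq0$ then $M(\la)\kappa\neq0$, so some tensor of weight $\la$ has no repeat in any column. Counting its factors $v_1,\dots,v_k$ gives $\la_1+\dots+\la_k\leq\sum_j\min(k,\mu_j')=\mu_1+\dots+\mu_k$. Therefore
\begin{equation}\label{eq:dom}
K_{\la\mu}=0\quad\text{unless}\quad\mu\trianglerighteq\la .
\end{equation}

\section{$p$-Kostka numbers and principal minors}\label{sec:rank}

\begin{lem}\label{lem:pairing}
The multiplicity of $Y(\mu)$ as a summand of a finite-dimensional $\Bbbk\mathfrak S_n$-module $N$ is the rank of the pairing
\[
\Hom_{\mathfrak S_n}(N,M(\mu))\times\Hom_{\mathfrak S_n}(M(\mu),N)\to\Bbbk,\qquad (f,g)\mapsto\chi(fg).
\]
\end{lem}

\begin{proof}
Both numbers are additive over direct sums, so we may take $N$ to be indecomposable. Let $\iota$ and $\pi$ be the inclusion and projection for the summand $Y(\mu)$ of $M(\mu)$. If $\chi(fg)\neq0$, then the endomorphism $\pi fg\iota$ of $Y(\mu)$ multiplies $e$ by a non-zero scalar. It is not nilpotent, so it is invertible by Fitting's lemma. Thus $g\iota$ is a split injection and $N\cong Y(\mu)$. Finally, for $N=Y(\mu)$ we have $g(e)=\chi(\iota g)e$ and $f(e)=\chi(f\pi)e$. So $\chi(fg)=\chi(f\pi)\chi(\iota g)$, and this pairing has rank one because $\chi(\iota\pi)=1$.
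\end{proof}

We now write down a generating function for this pairing when $N=M(\la)$. Let $x$ and $y$ be $d\times d$ matrices of independent indeterminates, and let $t={\rm diag}(t_1,\dots,t_d)$ consist of further indeterminates.

\begin{defn}
Write $\delta_h(z)$ for the determinant of the top left $h\times h$ block of a matrix $z$, and set
\[
P_\mu(z)=\prod_{j=1}^{\mu_1}\delta_{\mu_j'}(z).
\]
Let $F_{\la\mu}(x,y)$ be the coefficient of $t^\la=t_1^{\la_1}\cdots t_d^{\la_d}$ in $P_\mu(xty)$.
\end{defn}

Regard $\Bbbk(x)\otimes_\Bbbk\Bbbk(y)$ as a subring of the rational function field $\Bbbk(x,y)$. The {\sf rank} $\rk F$ of an element of this subring is its rank as a tensor, that is, the least number of products $f(x)g(y)$ with sum $F$. Equivalently, it is the rank of the scalar matrix $(c_{ab})$ in any expression $F=\sum c_{ab}f_a(x)g_b(y)$ in which both families $(f_a)$ and $(g_b)$ are linearly independent over $\Bbbk$.

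\begin{prop}\label{prop:rank}
We have
\begin{equation}\label{eq:gen}
F_{\la\mu}(x,y)=\sum_{a\in\Mat(\mu,\la)}\ \sum_{b\in\Mat(\la,\mu)}\chi(\xi_a\xi_b)\,x^ay^b ,
\end{equation}
and consequently $K_{\la\mu}=\rk F_{\la\mu}$.
\end{prop}

\begin{proof}
The vector $e$ is a tensor product over the columns of $\mu$, a column of length $h$ contributing $\sum_{\sigma\in\mathfrak S_h}\sgn(\sigma)\,v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(h)}$. In the image of this factor under $z^{\otimes h}$, the coefficient of $v_1\otimes\dots\otimes v_h$ is $\delta_h(z)$. So $P_\mu(z)$ is the coefficient of $w$ in $z^{\otimes n}e$.

Take $z=xty$. Since $t^{\otimes n}=\sum_\nu t^\nu1_\nu$, we see that $F_{\la\mu}$ is the coefficient of $w$ in $(1_\mu x^{\otimes n}1_\la)(1_\la y^{\otimes n}1_\mu)e$. By \eqref{eq:block}, this vector equals $\sum_{a,b}x^ay^b\chi(\xi_a\xi_b)e$, which proves \eqref{eq:gen}. The scalars $\chi(\xi_a\xi_b)$ form the matrix of the pairing in Lemma~\ref{lem:pairing} for $N=M(\la)$, so the last claim follows.
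\end{proof}

\begin{eg}\label{eg:small}
Let $d=2$, $\la=(1,1)$ and $\mu=(2,0)$. Then
\[
P_\mu(xty)=(t_1x_{11}y_{11}+t_2x_{12}y_{21})^2,\qquad F_{\la\mu}=2\,x_{11}x_{12}\,y_{11}y_{21}.
\]
So the trivial module is a summand of $\Bbbk\mathfrak S_2$ once if $p\neq2$, and not at all if $p=2$.
\end{eg}

\section{Factorisation along a cut}\label{sec:cuts}

\subsection{Generalised row cuts}
Theorem~\ref{thm:main}(a) is trivial for $r=0$ and $r\geq d$, so let $0<r<d$. Write
\[
x=\begin{pmatrix}x_1&x_2\\x_3&x_4\end{pmatrix},\qquad \bar x=x_4-x_3x_1^{-1}x_2,
\]
where $x_1$ is an $r\times r$ block, and use the same notation for $y$.

\begin{prop}\label{prop:factor}
If $(\la,\mu)$ has a horizontal cut after row $r$, then
\[
F_{\la\mu}(x,y)=F_{\la^T\mu^T}(x_1,y_1)\,F_{\la^B\mu^B}(\bar x,\bar y).
\]
\end{prop}

\begin{proof}
Adding multiples of earlier rows to later rows, or of earlier columns to later columns, does not change any minor $\delta_h$. Row operations on $x$ and column operations on $y$ induce the same operations on $xty$. We use them to clear the blocks $x_3$ and $y_2$. The multipliers do not involve $t$, and so
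\[
F_{\la\mu}(x,y)=F_{\la\mu}\left(\begin{pmatrix}x_1&x_2\\0&\bar x\end{pmatrix},\begin{pmatrix}y_1&0\\y_3&\bar y\end{pmatrix}\right).
\]

Let $a$ be an exponent matrix occurring in \eqref{eq:gen}. As $|\la^T|=|\mu^T|$, its first $r$ rows and its first $r$ columns have the same total. Hence its two off-diagonal blocks have the same total, and $x^a$ involves one off-diagonal block of $x$ if and only if it involves the other. The same holds for $y^b$. We may therefore replace $x_2$ and $y_3$ above by zero, leaving the block diagonal matrices $x_1\oplus\bar x$ and $y_1\oplus\bar y$.

Finally, let $z=z'\oplus z''$ with $z'$ of size $r$. Then $\delta_h(z)$ equals $\delta_h(z')$ for $h\leq r$, and $\delta_r(z')\delta_{h-r}(z'')$ for $h>r$. Thus $P_\mu(z)=P_{\mu^T}(z')P_{\mu^B}(z'')$. Apply this to $z=(x_1\oplus\bar x)\,t\,(y_1\oplus\bar y)$. Here $z'$ involves only $t_1,\dots,t_r$ and $z''$ only $t_{r+1},\dots,t_d$, so the result follows on taking the coefficient of $t^\la$.
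\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The entries of $x_1$ and $\bar x$ are algebraically independent over $\Bbbk$, since at $x_2=x_3=0$ they specialise to those of $x_1$ and $x_4$. So the monomials in these entries are linearly independent, and likewise for $y_1$ and $\bar y$. With respect to these monomials, Proposition~\ref{prop:factor} says that the coefficient matrix of $F_{\la\mu}$ is the Kronecker product of those of $F_{\la^T\mu^T}$ and $F_{\la^B\mu^B}$. Rank is multiplicative on Kronecker products. Now apply Proposition~\ref{prop:rank} to the three pairs, with matrices of sizes $d$, $r$ and $d-r$.
\end{proof}

\begin{eg}
Let $d=3$, $r=1$, $\la=(2,1,1)$ and $\mu=(2,2,0)$. Expanding $P_\mu(xty)=\delta_2(xty)^2$ gives
\[
F_{\la\mu}=(x_{11}y_{11})^2\cdot2\,\bar x_{11}\bar x_{12}\,\bar y_{11}\bar y_{21}.
\]
The second factor is the polynomial of Example~\ref{eg:small}. So $K_{\la\mu}=1$ if $p\neq2$, and $K_{\la\mu}=0$ if $p=2$.
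\end{eg}

\subsection{Generalised column cuts}
We have $P_{\mu+(c^d)}(z)=\det(z)^cP_\mu(z)$ and $\det(xty)=t_1\cdots t_d\det(x)\det(y)$. Therefore
\[
F_{\la+(c^d),\,\mu+(c^d)}=\det(x)^c\det(y)^c\,F_{\la\mu}.
\]
Multiplying by a non-zero product $f(x)g(y)$ does not affect the rank, so
\begin{equation}\label{eq:det}
K_{\la+(c^d),\,\mu+(c^d)}=K_{\la\mu}
\end{equation}
whenever $\la$ and $\mu$ have at most $d$ non-zero parts.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Note that $\la=\la^L+\la^R$ and $\mu=\mu^L+\mu^R$. If $\mu$ does not dominate $\la$, then one of $\mu^L\trianglerighteq\la^L$ and $\mu^R\trianglerighteq\la^R$ must fail, and both sides of the formula vanish by \eqref{eq:dom}.

Suppose then that $\mu\trianglerighteq\la$, or equivalently $\la'\trianglerighteq\mu'$. The $c$th partial sums of $\la'$ and $\mu'$ agree. Comparing the two neighbouring partial sums gives
\[
\mu'_{c+1}\leq\la'_{c+1}\leq\la'_c\leq\mu'_c .
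\]
Put $r=\la_c'$. In both diagrams, the first $c$ columns have length at least $r$ and the remaining columns have length at most $r$. Cutting below row $r$, we obtain
\[
\nu^T=\nu^R+(c^r),\qquad \nu^L=(c^r,\nu^B)\qquad\text{for }\nu=\la,\mu .
\]
In particular, $(\la,\mu)$ and $(\la^L,\mu^L)$ both have horizontal cuts after row $r$. By part (a) and \eqref{eq:det} with $d=r$,
\[
K_{\la\mu}=K_{\la^T\mu^T}K_{\la^B\mu^B}=K_{\la^R\mu^R}K_{\la^B\mu^B}.
\]
By part (a) again, $K_{\la^L\mu^L}=K_{(c^r)(c^r)}K_{\la^B\mu^B}=K_{\la^B\mu^B}$. This completes the proof.
\end{proof}

\section{The general linear group}\label{sec:GL}

Let $\Bbbk$ be algebraically closed, and let $\la$ and $\mu$ have at most $d$ non-zero parts. Write $L(\mu)$ for the simple $\GL_d$-module of highest weight $\mu$, and $I(\mu)$ for its injective hull among polynomial modules. The $p$-Kostka numbers have the standard alternative descriptions
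\[
K_{\la\mu}=[\Sym^\la(\Bbbk^d):I(\mu)]=\dim L(\mu)_\la ;
\]
see \cite{JamesYoung}, \cite[Section 3]{DonkinTilting} and \cite[Introduction]{GLOW}. We have not used these equalities above. They translate Theorem~\ref{thm:main} into the following form.

\begin{cor}
If $(\la,\mu)$ has a horizontal cut after row $r$, where $0<r<d$, then
\[
[\Sym^\la(\Bbbk^d):I(\mu)]=[\Sym^{\la^T}(\Bbbk^r):I(\mu^T)]\cdot[\Sym^{\la^B}(\Bbbk^{d-r}):I(\mu^B)].
\]
If $(\la,\mu)$ has a vertical cut, then
\[
[\Sym^\la(\Bbbk^d):I(\mu)]=[\Sym^{\la^L}(\Bbbk^d):I(\mu^L)]\cdot[\Sym^{\la^R}(\Bbbk^d):I(\mu^R)].
\]
\end{cor}

\begin{thebibliography}{99}

\bibitem{BG}
C.~Bowman and E.~Giannelli, \emph{Generalised row and column removal phenomena and $p$-Kostka numbers}, arXiv:1602.05880. Published as \emph{The integral isomorphism behind row removal phenomena for Schur algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{167} (2019), 209--228.

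\bibitem{Donkin1}
S.~Donkin, \emph{A note on decomposition numbers for general linear groups and symmetric groups}, Math. Proc. Cambridge Philos. Soc. \textbf{97} (1985), 57--62.

\bibitem{DonkinTilting}
S.~Donkin, \emph{On tilting modules for algebraic groups}, Math. Z. \textbf{212} (1993), 39--60.

\bibitem{FHK}
M.~Fang, A.~Henke and S.~Koenig, \emph{Comparing $\GL_n$-representations by characteristic-free isomorphisms between generalized Schur algebras}, with an appendix by S.~Donkin, Forum Math. \textbf{20} (2008), 45--79.

\bibitem{FL}
M.~Fayers and S.~Lyle, \emph{Row and column removal theorems for homomorphisms between Specht modules}, J. Pure Appl. Algebra \textbf{185} (2003), 147--164.

\bibitem{GLOW}
E.~Giannelli, K.~J.~Lim, W.~O'Donovan and M.~Wildon, \emph{On signed Young permutation modules and signed $p$-Kostka numbers}, arXiv:1505.01073.

\bibitem{Gill}
C.~C.~Gill, \emph{Young module multiplicities and classifying the indecomposable Young permutation modules}, arXiv:1203.6370.

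\bibitem{Green}
J.~A.~Green, \emph{Polynomial representations of $\GL_n$}, Lecture Notes in Math. 830, Springer, 1980.

\bibitem{JamesBook}
G.~D.~James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem{James}
G.~D.~James, \emph{On the decomposition matrices of the symmetric groups III}, J. Algebra \textbf{71} (1981), 115--122.

\bibitem{JamesYoung}
G.~D.~James, \emph{Trivial source modules for symmetric groups}, Arch. Math. (Basel) \textbf{41} (1983), 294--300.

\bibitem{Jantzen}
J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Math. Surveys Monogr. 107, Amer. Math. Soc., 2003.

\bibitem{JMW}
D.~Juteau, C.~Mautner and G.~Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. \textbf{27} (2014), 1169--1212.

\bibitem{Smith}
S.~D.~Smith, \emph{Irreducible modules and parabolic subgroups}, J. Algebra \textbf{75} (1982), 286--289.

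\end{thebibliography}

\end{document}
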